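# A short proof of the Poisson–Gaussian invariance principle and the Gamma bound on Poisson chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milesis and Zheng proved that a multiple Poisson integral with small fourth add-one energy is close in law to the Wiener integral with the same kernel. We give a short proof by sending the intensity of the Poisson process to infinity. Along this path, the derivative of a smooth expectation is exactly the error of the trapezoid rule, and an induction on the order finishes the proof. The resulting bound needs only the third add-one energy and has smaller constants. The same trapezoid error gives a direct proof of their centered Gamma bound under a finite fourth moment, with no approximation of the kernel.

## 1. Introduction

Let $(\mathcal Z,\mathscr Z,\mu)$ be a $\sigma$-finite measure space, $\eta$ a Poisson random measure with intensity $\mu$, and $W$ an isonormal Gaussian process over $L^2(\mu)$. For $q\ge1$ and a symmetric kernel $f\in L^2_s(\mu^q)$, consider the multiple integrals
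$$F=I_q^\eta(f),\qquad G=I_q^W(f),\qquad \sigma^2=\mathbb EF^2=\mathbb EG^2=q!\|f\|_2^2 .$$
Let $D_zF=F(\eta+\delta_z)-F(\eta)$ be the add-one cost, and put
$$\mathcal J_p(F)=\int\mathbb E|D_zF|^p\,\mu(dz).$$
Since $\mathcal J_2(F)=q\sigma^2$, the Cauchy–Schwarz inequality gives
$$\mathcal J_3(F)\le\sqrt{q\sigma^2\mathcal J_4(F)}.\tag{1}$$

The Wasserstein distance $d_W(X,Y)$ is the supremum of $|\mathbb Eh(X)-\mathbb Eh(Y)|$ over $1$-Lipschitz $h$. The distance $d_2$ is the same supremum over those $h\in C^1$ for which $h$ and $h'$ are both $1$-Lipschitz.

### Results

We prove the two main estimates of Milesis and Zheng [MZ26, Theorems 1.5 and 1.1], in the following stronger forms.

**Theorem A (invariance principle).** *Let $c_q=(3^q-1)/(12q)$ and suppose $\mathcal J_3(F)<\infty$. If $h\in C^2(\mathbb R)$ and $h''$ is bounded and Lipschitz, then*
$$|\mathbb Eh(F)-\mathbb Eh(G)|\le c_q\operatorname{Lip}(h'')\,\mathcal J_3(F).$$
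*Moreover, $d_W(F,G)\le3\,(c_q\mathcal J_3(F))^{1/3}$.*

By (1), for $h\in C^3$ with bounded derivatives,
$$|\mathbb Eh(F)-\mathbb Eh(G)|\le K_q\|h'''\|_\infty\sqrt{\sigma^2\mathcal J_4(F)},\qquad d_W(F,G)\le L_q\big(\sigma^2\mathcal J_4(F)\big)^{1/6},\tag{2}$$
with $K_q=(3^q-1)/(12\sqrt q)$ and $L_q=3K_q^{1/3}$. In particular, for fixed $q$, we have $d_W(F_n,G_n)\to0$ whenever the variances are bounded and $\mathcal J_4(F_n)\to0$. This is all of [MZ26, Theorem 1.5].

For the second theorem, let $L$ be the Ornstein–Uhlenbeck generator, which acts as multiplication by $-k$ on the $k$th Poisson chaos. For $F\in L^4$, the carré du champ is
$$\Gamma=\Gamma(F,F)=\tfrac12(L+2q)(F^2).$$
For $\nu>0$, let $Z_\nu=2X-\nu$, where $X$ is Gamma distributed with shape $\nu/2$ and rate $1$.

**Theorem B (Gamma bound).** *Suppose $F\in L^4$ and $\mathbb EF^2=2\nu$. Put $M=\max(1,2/\nu)$ and*
$$\Delta=\mathbb EF^4-12\,\mathbb EF^3-12\nu^2+48\nu .$$
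*Then $\mathcal J_4(F)<\infty$,*
$$\frac{\Delta}{6q}+\frac{\mathcal J_4(F)}{12q^2}\le\operatorname{Var}\Big(2F-\frac\Gamma q\Big)\le\frac\Delta3+\frac{\mathcal J_4(F)}{6q},\tag{3}$$
*and*
$$d_2(F,Z_\nu)\le\frac M{\sqrt3}\sqrt{|\Delta|}+\Big(\frac M{\sqrt6}+\frac{(M+1)\sqrt{2\nu}}4\Big)\sqrt{\frac{\mathcal J_4(F)}q}.\tag{4}$$

Theorem 1.1 of [MZ26] is the same statement with the denominator $4$ in (4) replaced by $2$.

### Previous results

The best previous form of Theorem A is (2) for $F\in L^4$, with $K_q=3^{q-1}\sqrt q$ and $L_q=4K_q^{1/3}$ [MZ26]. To my knowledge, the proof there is the only one. It has four stages:

1. Approximate $F$ and $DF$ in $L^4$, using the martingale core and derivative estimates of Zheng [Zhe26]. These estimates rest on [DP18b].
2. Enlarge the space to remove atoms, then delete the diagonals of the kernel. The $L^4$ error is controlled by the Poisson product formula and contraction estimates.
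3. Bound mixed Poisson–Gaussian polynomials by conditional hypercontractivity.
4. Run a Lindeberg replacement in the manner of [NPR10].

Theorem B, with the larger constant, is due to Döbler and Peccati [DP18b, Lemma 5.3 and Theorem 1.7] under an extra integrability hypothesis, their Assumption A. They need it for Mecke identities and pathwise formulas for $L$ and $\Gamma$. Milesis and Zheng remove it by applying those results on the martingale core and passing to the limit. For normal approximation in Wasserstein distance, it had been removed by exchangeable pairs in [DVZ18].

### What is new

Our proof of Theorem A uses none of the four stages. They are replaced by one exact identity, Lemma 1. Applied to $h$, this identity gives the comparison. Applied to $|x|^3$, it gives the moment bound that the comparison needs. Both sides of the identity are continuous in $f\in L^2$, so ordinary $L^2$ density of step kernels suffices.

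The identity and this double use of it are the new ideas. Differentiation in the intensity is a standard tool [LP18, Chapter 19]. The high-intensity limit, Lemma 2, is due to Dynkin and Mandelbaum [DM83], and we include its short proof.

Our proof of Theorem B uses neither the martingale core nor the regular case from [DP18b]. One identity, Lemma 4, follows directly from integration by parts and supplies both the moment formulas and the Stein remainder. Handling $\Gamma$ through the Dirichlet form is in the spirit of Herry [Her20]. The spectral step is the known argument of Ledoux [Led12] and Azmoodeh, Campese and Poly [ACP14], also used in [DP18b].

Apart from the textbook facts in Section 2, we quote one result: the deterministic bound for the Gamma Stein equation from [DP18a]. The earlier proofs also use it, and we need it only for (4). We do not revisit the counterexamples, moment comparisons or parity results of [MZ26].

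## 2. Standard facts

For a random function $u=(u_z)_{z\in\mathcal Z}$, write
$$\langle u\rangle=\int\mathbb E[u_z]\,\mu(dz).$$
The facts about multiple integrals below can be found in [Las16], [LP18, Chapters 12 and 18] and [NP12, Chapter 2]. The measure $\mu$ may have atoms.

**Chaos expansion.** Every square-integrable functional $V$ of $\eta$ has an orthogonal expansion into multiple integrals, with $k$th kernel $\mathbb E[D^kV]/k!$. Also,
$$D_zI_k^\eta(g)=kI_{k-1}^\eta(g(z,\cdot))\qquad\mathbb P\otimes\mu\text{-a.e.}\tag{5}$$

**Integration by parts.** If $U$ has a finite chaos expansion, $V\in L^2(\mathbb P)$ and $DV\in L^2(\mathbb P\otimes\mu)$, then
$$-\mathbb E[V\,LU]=\langle DU\,DV\rangle.\tag{6}$$
Since $D\varphi(F)=\varphi(F+DF)-\varphi(F)$, it follows that for Lipschitz $\varphi$,
$$q\,\mathbb E[F\varphi(F)]=\langle DF\,D\varphi(F)\rangle.\tag{7}$$

Formula (7) also holds, with values in $[0,\infty]$, when $\varphi$ is nondecreasing and locally Lipschitz with $\varphi(0)=0$. To see this, apply it to $\varphi_n(x)=\varphi(\max(-n,\min(x,n)))$. Both integrands are nonnegative and increase with $n$, so monotone convergence applies.

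Take $\varphi(x)=x|x|$. The elementary inequality $(y-x)(y|y|-x|x|)\ge\frac12|y-x|^3$ then gives
$$\mathcal J_3(F)\le2q\,\mathbb E|F|^3.\tag{8}$$

**Step kernels.** Let $A_1,\dots,A_m$ be disjoint sets with $\lambda_i=\mu(A_i)\in(0,\infty)$. A step kernel is a linear combination of symmetrizations of
$$\mathbf 1_{A_1}^{\otimes\alpha_1}\otimes\dots\otimes\mathbf 1_{A_m}^{\otimes\alpha_m},\qquad\alpha_1+\dots+\alpha_m=q.$$
Step kernels are dense in $L^2_s(\mu^q)$. The Poisson and Gaussian integrals of the displayed tensor are, respectively,
$$\prod_iP_{\alpha_i}(\eta(A_i),\lambda_i)\qquad\text{and}\qquad\prod_iH_{\alpha_i}(W(A_i),\lambda_i).$$
Here the Charlier and Hermite polynomials are defined by
$$\sum_kP_k(n,a)\frac{u^k}{k!}=(1+u)^ne^{-au},\qquad\sum_kH_k(x,a)\frac{u^k}{k!}=e^{ux-au^2/2}.\tag{9}$$

**The trapezoid error.** For $h\in C^1(\mathbb R)$, put
$$T_h(x,d)=h(x+d)-h(x)-\tfrac d2\big(h'(x)+h'(x+d)\big).$$
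If $h'$ is Lipschitz, integration by parts gives $T_h(x,d)=d^2\int_0^1(\frac12-u)\,h''(x+ud)\,du$. Hence
$$|T_h(x,d)|\le\tfrac14\operatorname{Lip}(h')\,d^2.\tag{10}$$
If $h''$ is Lipschitz, we may subtract the constant $h''(x+d/2)$ from $h''$ in this integral, and we obtain
$$|T_h(x,d)|\le\tfrac1{12}\operatorname{Lip}(h'')\,|d|^3.\tag{11}$$

## 3. Proof of Theorem A

For $t\ge1$, let $\eta_t$ be a Poisson random measure with intensity $t\mu$, with $\eta_1=\eta$. No coupling between different values of $t$ is needed. Put
$$F_t=t^{-q/2}I_q^{\eta_t}(f).$$
Then $F_1=F$ and $\mathbb EF_t^2=\sigma^2$.

We use the same notation for integrals of every order, with $c_t=c$ for a constant $c$. Since $D_zF$ is an integral of order $q-1$, formula (5) gives
$$D_zF_t=t^{-1/2}(D_zF)_t.\tag{12}$$
The bracket $\langle\cdot\rangle$ always refers to $\mu$, not $t\mu$. Throughout this section, $h\in C^2(\mathbb R)$ and $h''$ is bounded and Lipschitz.

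**Lemma 1.** *For every $f\in L^2_s(\mu^q)$ and $t\ge1$,*
$$\mathbb Eh(F_t)-\mathbb Eh(F)=\int_1^t\big\langle T_h(F_s,DF_s)\big\rangle\,ds.$$

*Proof.* First let $f$ be a step kernel. Then $F_t=p(t,N_t)$, where $N_t=(\eta_t(A_i))_{i\le m}$ and
$$p(t,n)=t^{-q/2}\sum_\alpha a_\alpha\prod_iP_{\alpha_i}(n_i,t\lambda_i).$$
Let $\nabla_i$ be the forward difference in $n_i$. On functions of $N_t$, the operator $D_z$ equals $\nabla_i$ for $z\in A_i$ and vanishes for $z\notin\bigcup_iA_i$.

Differentiating the Poisson weights gives, for $\psi$ of polynomial growth,
$$\frac d{dt}\mathbb E\psi(N_t)=\sum_i\lambda_i\,\mathbb E\nabla_i\psi(N_t).$$
By (9), $\partial_aP_k(n,a)=-\big(P_k(n+1,a)-P_k(n,a)\big)$, so
$$\partial_tp=-\sum_i\lambda_i\nabla_ip-\frac q{2t}\,p.$$
The function $h(p(t,n))$ and its $t$-derivative grow at most polynomially in $n$, locally uniformly in $t$. We may therefore differentiate the series for $\mathbb Eh(F_t)$ term by term:
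$$\frac d{dt}\mathbb Eh(F_t)=\langle Dh(F_t)\rangle-\langle h'(F_t)\,DF_t\rangle-\frac q{2t}\mathbb E[F_th'(F_t)].$$
Formula (7), at intensity $t\mu$, says that $q\,\mathbb E[F_th'(F_t)]=t\,\langle DF_t\,Dh'(F_t)\rangle$. Thus
$$\frac d{dt}\mathbb Eh(F_t)=\Big\langle Dh(F_t)-h'(F_t)\,DF_t-\tfrac12DF_t\,Dh'(F_t)\Big\rangle=\big\langle T_h(F_t,DF_t)\big\rangle.$$
This proves the lemma for step kernels.

For general $f$, choose step kernels $f^{(n)}$ with $\sum_n\|f^{(n)}-f\|_2<\infty$, and fix $s\ge1$. By the isometry and (12):

- $F^{(n)}_s\to F_s$ almost surely and in $L^2$;
- $DF^{(n)}_s\to DF_s$ almost everywhere, and $\sup_n|DF^{(n)}_s|\in L^2(\mathbb P\otimes\mu)$.

The left side of the identity converges because $h$ has at most quadratic growth. The bracket on the right converges for each $s$, by (10) and dominated convergence. By (10) and (12) it is also bounded uniformly in $n$ and $s$, so its integral over $[1,t]$ converges. ∎

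**Lemma 2** ([DM83]). *As $t\to\infty$, $\mathbb Eh(F_t)\to\mathbb Eh(G)$.*

*Proof.* Since $h'$ has at most linear growth,
$$|\mathbb Eh(U)-\mathbb Eh(V)|\le C_h\,(1+\|U\|_2+\|V\|_2)\,\|U-V\|_2.$$
By the isometry, $\mathbb Eh(F_t)$ and $\mathbb Eh(G)$ are therefore continuous in $f$, uniformly in $t$. So we may assume that $f$ is a step kernel.

Differentiating (9) in $u$ gives the recurrences
$$P_{k+1}=(n-a-k)P_k-kaP_{k-1},\qquad H_{k+1}=xH_k-kaH_{k-1}.$$
By induction on $k$, the coefficients of the polynomial $x\mapsto t^{-k/2}P_k(t\lambda+x\sqrt t,\,t\lambda)$ converge to those of $H_k(x,\lambda)$. By the classical central limit theorem, the vector $\big((\eta_t(A_i)-t\lambda_i)/\sqrt t\big)_i$ converges in law to $(W(A_i))_i$. Hence $F_t\to G$ in law.

Since also $\mathbb EF_t^2=\mathbb EG^2$, the variables $F_t^2$ are uniformly integrable along any sequence $t\to\infty$. The claim follows because $h$ has at most quadratic growth. ∎

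**Lemma 3.** *Let $b(t)=3-2t^{-1/2}$. For all $t\ge1$ and all kernels of order $q$,*
$$|\mathbb Eh(F_t)-\mathbb Eh(F)|\le\frac{b(t)^q-1}{12q}\operatorname{Lip}(h'')\,\mathcal J_3(F)\qquad(q\ge1),\tag{13}$$
$$\mathbb E|F_t|^3\le b(t)^q\,\mathbb E|F|^3\qquad(q\ge0).\tag{14}$$
*The right sides may be infinite.*

*Proof.* We use induction on $q$. For $q=0$, (14) is trivial. Let $q\ge1$ and assume (14) in order $q-1$. Apply it to $D_zF$, and use (12) and $b'(s)=s^{-3/2}$:
$$\langle|DF_s|^3\rangle=s^{-3/2}\int\mathbb E|(D_zF)_s|^3\,\mu(dz)\le b'(s)\,b(s)^{q-1}\,\mathcal J_3(F).$$
Since $b(1)=1$, Lemma 1 and (11) now give (13).

Next define $h_n$ by $h_n(0)=h_n'(0)=0$ and $h_n''(x)=6\min(|x|,n)$. Then $\operatorname{Lip}(h_n'')=6$ and $0\le h_n(x)\uparrow|x|^3$. By (13) and (8),
$$\mathbb Eh_n(F_t)\le\mathbb E|F|^3+\frac{b(t)^q-1}{2q}\,\mathcal J_3(F)\le b(t)^q\,\mathbb E|F|^3.$$
Monotone convergence gives (14) in order $q$. ∎

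**Proof of Theorem A.** Let $t\to\infty$ in (13). Lemma 2 and $b(t)\to3$ give the first bound.

The second follows by the usual smoothing, as in [MZ26]. Let $g$ be $1$-Lipschitz, let $\xi$ be standard normal, and put $h(x)=\mathbb Eg(x+\varepsilon\xi)$. Then $\|g-h\|_\infty\le\varepsilon$ and $\|h''\|_\infty\le\varepsilon^{-1}$. Also,
$$|h'''(x)|=\varepsilon^{-2}\big|\mathbb E[(\xi^2-1)\,g'(x+\varepsilon\xi)]\big|\le\varepsilon^{-2},$$
because $\mathbb E|\xi^2-1|=4/\sqrt{2\pi e}<1$. Hence
$$d_W(F,G)\le2\varepsilon+c_q\mathcal J_3(F)\,\varepsilon^{-2}.$$
Take $\varepsilon=(c_q\mathcal J_3(F))^{1/3}$, or let $\varepsilon\to0$ if $\mathcal J_3(F)=0$. ∎

**Remark.** The constant $c_1=1/6$ is optimal. Take $f=\mathbf 1_A$ with $0<\mu(A)<\infty$, so that $\mathbb EF^3-\mathbb EG^3=\mu(A)=\mathcal J_3(F)$. Then approximate $x^3$ by truncating its second derivative.

## 4. Proof of Theorem B

This section is independent of Section 3. Assume $F\in L^4$ and $\mathbb EF^2=2\nu$.

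We first recall why $\Gamma$ is well defined, an observation from [DP18b]. By the rule $D(UV)=U\,DV+V\,DU+DU\,DV$, the difference $D^k(F^2)$ is a sum of products $D^iF\,D^jF$ with $i+j\ge k$. Since $D^{q+1}F=0$, it vanishes for $k>2q$. So the chaos expansion of $F^2\in L^2$ stops at order $2q$. In particular, $\Gamma\in L^2(\mathbb P)$ and $D(F^2)\in L^2(\mathbb P\otimes\mu)$.

**Lemma 4.** *Let $g\in C^1(\mathbb R)$ have a Lipschitz derivative, or let $g(x)=x^3$. Then*
$$q\,\mathbb E[Fg(F)]-\mathbb E[\Gamma g'(F)]=\big\langle DF\cdot T_g(F,DF)\big\rangle,$$
*and the integral on the right converges absolutely.*

*Proof.* Put $\varphi(x)=g(x)-xg'(x)$. This function is locally Lipschitz, and $|\varphi'(x)|=|xg''(x)|\le C(1+x^2)$ almost everywhere. Write
$$\varphi=\varphi(0)+\varphi_+-\varphi_-,\qquad\varphi_\pm(x)=\int_0^x(\varphi'(u))^\pm\,du.$$
The monotone case of (7) applies to $\varphi_+$ and $\varphi_-$, and both sides are finite because $F\in L^4$. As $\mathbb EF=0$, formula (7) holds for $\varphi$, with absolute convergence.

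Formula (6) applies to $U=F^2$ and $V=g'(F)$, since $g'$ is either Lipschitz or equal to $3x^2$. By the definition of $\Gamma$, the left side of the lemma is therefore
$$q\,\mathbb E[F\varphi(F)]-\tfrac12\mathbb E[g'(F)\,L(F^2)]=\Big\langle DF\,D\varphi(F)+\tfrac12D(F^2)\,Dg'(F)\Big\rangle.$$
With $x=F$ and $y=F+DF$, the integrand equals
$$(y-x)\Big[g(y)-g(x)-yg'(y)+xg'(x)+\tfrac{x+y}2\big(g'(y)-g'(x)\big)\Big].$$
The expression in square brackets is $T_g(x,y-x)$. ∎

**Proof of (3).** For $g(x)=x,\ x^2,\ x^3$, the error $T_g(x,d)$ equals $0,\ 0,\ -d^3/2$ respectively. So Lemma 4 shows that $\mathcal J_4(F)<\infty$ and
$$\mathbb E\Gamma=2q\nu,\qquad\mathbb E[F\Gamma]=\frac q2\,\mathbb EF^3,\qquad\mathbb E[F^2\Gamma]=\frac q3\,\mathbb EF^4+\frac16\mathcal J_4(F).$$
Define the centered variables
$$R=\frac\Gamma q-2F-2\nu,\qquad Y=F^2-4F-2\nu.$$
The variance in (3) is $\mathbb ER^2$. The three formulas above give
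$$
\begin{aligned}
\mathbb E[YR]&=\mathbb E[F^2R]-4\,\mathbb E[FR]\\
&=\Big(\frac{\mathbb EF^4}3+\frac{\mathcal J_4(F)}{6q}-2\,\mathbb EF^3-4\nu^2\Big)-4\Big(\frac{\mathbb EF^3}2-4\nu\Big)\\
&=\frac\Delta3+\frac{\mathcal J_4(F)}{6q}.
\end{aligned}
$$

Let $Y=\sum_{k=1}^{2q}Y_k$ be the chaos expansion of $Y$. Since $LF=-qF$,
$$R=\Big(1+\frac L{2q}\Big)Y=\sum_{k=1}^{2q}\theta_kY_k,\qquad\theta_k=1-\frac k{2q}.$$
Each $\theta_k$ is either $0$ or lies in $[\frac1{2q},1]$, so $\theta_k/(2q)\le\theta_k^2\le\theta_k$. By orthogonality,
$$\frac1{2q}\,\mathbb E[YR]\le\mathbb ER^2\le\mathbb E[YR].$$
This is (3). ∎

**Proof of (4).** We use the following bound for the Gamma Stein equation [DP18a, Theorem 2.3]. *If $h\in C^1(\mathbb R)$ and both $h$ and $h'$ are $1$-Lipschitz, then there is $g\in C^1(\mathbb R)$ such that*
$$2(x+\nu)g'(x)-xg(x)=h(x)-\mathbb Eh(Z_\nu)\qquad(x\in\mathbb R),$$
*with $\|g'\|_\infty\le M$ and $\operatorname{Lip}(g')\le M+1$.*

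Evaluate this equation at $F$, take expectations, and apply Lemma 4:
$$\mathbb Eh(F)-\mathbb Eh(Z_\nu)=-\mathbb E[Rg'(F)]-\frac1q\big\langle DF\cdot T_g(F,DF)\big\rangle.$$
By (10),
$$d_2(F,Z_\nu)\le M\sqrt{\mathbb ER^2}+\frac{M+1}{4q}\,\mathcal J_3(F).$$
Bound the first term by (3) and $\sqrt{a+b}\le\sqrt{|a|}+\sqrt b$. Bound the second by (1) with $\sigma^2=2\nu$. This gives (4). ∎

**Corollary** ([MZ26, Theorem 1.2]). *Let $F_n\in L^4$ lie in the $q$th Poisson chaos, with $\mathbb EF_n^2=2\nu$ and $\mathcal J_4(F_n)\to0$. Consider the statements:*

1. $\Delta(F_n)\to0$;
2. $d_2(F_n,Z_\nu)\to0$;
3. $F_n\to Z_\nu$ *in law;*
4. $\mathbb EF_n^3\to8\nu$ *and* $\mathbb EF_n^4\to12\nu^2+48\nu$.

*Then $1\Rightarrow2\Rightarrow3$. If $(F_n^4)$ is uniformly integrable, all four are equivalent.*

*Proof.* Inequality (4) gives $1\Rightarrow2$, and convergence in $d_2$ implies convergence in law. The limits in statement 4 are $\mathbb EZ_\nu^3$ and $\mathbb EZ_\nu^4$, so uniform integrability gives $3\Rightarrow4$. The definition of $\Delta$ gives $4\Rightarrow1$. ∎
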